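\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{assumption}[Theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lloc}{L^2_{\rm loc}}
\newcommand{\cB}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the existence of invariant measures\\
for the stochastic damped Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ekren, Kukavica, and Ziane that the
damped nonlinear Schr\"odinger equation in $\R^d$ with additive noise has an
invariant measure on $H^1$. The proof rests on one deterministic estimate:
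along trajectories bounded in $H^1$, the flow is Lipschitz for a metric in
which the balls of $H^1$ are compact. An ergodic measure is obtained as well.
\end{abstract}

\noindent{\em Mathematics Subject Classification\/}: 60H15, 35Q55, 37L40

\noindent{\em Keywords\/}: Invariant measures, stochastic Schr\"odinger
equation, Krylov--Bogolyubov method, Strichartz estimates, Feller property

\section{Introduction}

This paper is concerned with invariant measures for the equation
\begin{equation}\label{intro}
 du+(\lambda u+i\Delta u-i|u|^{2\sigma}u)\,dt=\Phi\,dW_t
\end{equation}
in $\R^d$. Ekren, Kukavica, and Ziane \cite[Theorem~3.4]{EKZ} showed that such
a measure exists in every dimension, for every $\lambda>0$, every energy
subcritical $\sigma$, and every $\Phi$ which is Hilbert--Schmidt from $L^2$
to $H^1$. We prove the same statement by a much shorter argument.

The Krylov--Bogolyubov method needs tightness and continuity in one and the
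same topology. For \eqref{intro}, the well-posedness theory of de~Bouard and
Debussche \cite{DD} gives continuity in $H^1$, while the energy bound gives
tightness only in weaker topologies, such as that of $\Lloc$. In \cite{EKZ}
the gap is closed by improving the tightness. This is done with a stochastic
version of Ball's energy method, which involves the Aldous criterion, limiting
martingale solutions, a martingale representation theorem, and the mass and
energy identities for the limit. Later work in the whole space, such as
\cite{BFZ1,NP}, quotes this result. There is also an earlier existence theorem
of Kim \cite{Ki}, which we cite from the accounts in \cite{BFZ1,BFZ2}.

One may instead improve the continuity. This strategy, which we follow, is due
to Maslowski and Seidler \cite{MS}. Brze\'zniak, Ferrario, and Zanella
\cite{BFZ2} applied it to Schr\"odinger equations on compact surfaces and
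bounded planar domains. They obtain the required weak Feller property by
repeating the compactness construction of martingale solutions and using
uniqueness. Liu, Lu, and Shi \cite{LLS} recently gave a short verification for
the cubic equation on $\mathbb T^3$. In both settings $H^1$ embeds compactly
in $L^2$, which is false in $\R^d$.

Our contribution is a direct proof of the needed continuity in the whole
space. The noise cancels in the difference of two solutions. We multiply this
difference by a cutoff at scale $R$. The Lipschitz bound for the nonlinearity
is pointwise, so it survives the multiplication, and the commutator with
$\Delta$ is $O(1/R)$ in $L^2$. An error of this size can be built into the
metric of $\Lloc$, and the flow then becomes Lipschitz along bounded
trajectories (cf.~Theorem~\ref{T.stability}). As a result, we never take a
limit of solutions. There is no compactness in a space of paths, no change of
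probability space, and no identification of a limiting equation. Apart from
textbook facts, we use only the existence theorem with its It\^o formulas and
the Strichartz inequality. Neither the theorem of \cite{MS} nor the Feller
property in $H^1$ is needed. The asymptotic compactness in $H^1$ proved in
\cite{EKZ}, which is of independent interest, is bypassed and is not reproved.

Without the cutoff, our estimate is Kato's classical uniqueness argument
\cite{Ka,C}. Slowly varying cutoffs and weak continuity of the flow are also
familiar in the deterministic theory (cf.~\cite{GM,KVZ}). The energy bound is
standard (cf.~\cite{DD,EKZ,BFZ1}), and we include its proof.

Section~\ref{sec2} introduces the metric. In Section~\ref{sec3} we state the
theorem and deduce it from one lemma. The deterministic estimate is proved in
Section~\ref{sec4} and the lemma in Section~\ref{sec5}. Section~\ref{sec6},
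which is not needed for the theorem, provides an ergodic measure.

\section{Notations}\label{sec2}

Functions on $\R^d$ are complex valued, $(\cdot,\cdot)$ is the inner product
of $L^2$, and $B_R=\{x\in\R^d:|x|<R\}$. We put
$\|v\|_{H^1}^2=\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2$, with
$\|v\|_{H^1}=\infty$ for $v\in\Lloc\setminus H^1$, and
$\cB_K=\{v:\|v\|_{H^1}\le K\}$. Constants $C$ may depend on
$d,\sigma,\lambda,\Phi$, and any further dependence is shown by subscripts.

We equip $\Lloc$ with the metric
\begin{equation}\label{metric}
 \rho(v,\tilde v)=\inf_{R>0}\Bigl(\|v-\tilde v\|_{L^2(B_R)}+\frac1R\Bigr).
\end{equation}
The triangle inequality follows by using the smaller of two radii. If
$\rho(v,\tilde v)<1/R$, then
$\|v-\tilde v\|_{L^2(B_R)}\le\rho(v,\tilde v)$. Hence a sequence converges, or
is Cauchy, for $\rho$ exactly when it is so in every $L^2(B_R)$. Thus $\rho$
is a complete separable metric for the usual topology.

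By Rellich's theorem and weak compactness, the closed balls of $H^1$ are
compact in $\Lloc$. In particular, $\|\cdot\|_{H^1}$ is lower semicontinuous
on $\Lloc$. These balls generate the Borel $\sigma$-algebra of $H^1$, so the
Borel subsets of $H^1$ are the Borel subsets of $\Lloc$ contained in $H^1$. We
may therefore identify probability measures on $H^1$ with probability measures
on $\Lloc$ that give full mass to $H^1$.

\section{The Schr\"odinger equation}\label{sec3}

Let $\{e_j\}$ be an orthonormal basis of $L^2$, let $\{\beta^j\}$ be
independent real Brownian motions, and set $W_t=\sum_je_j\beta^j_t$ and
$\phi_j=\Phi e_j$. For $\lambda>0$ and $\kappa=\pm1$, consider
\begin{equation}\label{nls}
 du+(\lambda u+i\Delta u-i\kappa|u|^{2\sigma}u)\,dt=\Phi\,dW_t .
\end{equation}
Throughout, $p=2\sigma+2$. The mass and the energy are
\[
 M(v)=\|v\|_{L^2}^2,\qquad
 H(v)=\frac12\|\nabla v\|_{L^2}^2+\frac{\kappa}{p}\|v\|_{L^p}^p .
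\]

\begin{assumption}\label{A}
i) $\sigma\ge0$, with $(d-2)\sigma<2$ if $\kappa=1$ and $d\sigma<2$ if
$\kappa=-1$.\\
ii) $\Phi$ is Hilbert--Schmidt from $L^2$ to $H^1$, that is,
$\sum_j\|\phi_j\|_{H^1}^2<\infty$.
\end{assumption}

The defocusing case $\kappa=1$ is exactly the equation \eqref{intro} under the
assumptions of \cite{EKZ}. The energy displayed in \cite{EKZ} carries the
focusing sign, so we treat $\kappa=-1$ as well, in the range where \cite{DD}
provides global solutions. In both cases $H^1\subset L^p$ and
$L^{p'}\subset H^{-1}$.

The solutions are furnished by \cite[Theorem~3.4 and Propositions~3.2,
3.3]{DD}. The version with damping stated here is recorded in
\cite[Section~2]{BFZ1}.

\begin{Theorem}\label{T.DD}
Let Assumptions~\ref{A} hold. For each $v\in H^1$ there is a unique adapted
process $u=u^v$, with paths in $C([0,\infty);H^1)$ and $u_0=v$, which solves
\eqref{nls} in $H^{-1}$. These solutions form a Markov process in $H^1$.
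Moreover,
\begin{align}
 dM(u)&=\Bigl(-2\lambda M(u)+\sum_j\|\phi_j\|_{L^2}^2\Bigr)dt
        +2\sum_j\re(u,\phi_j)\,d\beta^j,\label{itoM}\\
 dH(u)&=\Bigl(-\lambda\|\nabla u\|_{L^2}^2-\kappa\lambda\|u\|_{L^p}^p
        +\frac12\sum_j\|\nabla\phi_j\|_{L^2}^2+\frac\kappa2Q(u)\Bigr)dt+dN,
        \label{itoH}
\end{align}
where $N$ is a continuous local martingale and
\[
 Q(u)=\sum_j\int_{\R^d}\Bigl(|u|^{2\sigma}|\phi_j|^2
      +2\sigma|u|^{2\sigma-2}\bigl(\re(\bar u\phi_j)\bigr)^2\Bigr)dx .
\]
\end{Theorem}

\subsection{The semigroup}

Write $P_t(v,\cdot)$ for the law of $u^v_t$. For a bounded Borel function $f$
and a probability measure $\mu$ on $H^1$, let $P_tf(v)=\E[f(u^v_t)]$ and
$\mu P_t=\int P_t(v,\cdot)\,\mu(dv)$. The Markov property gives
$P_{t+s}=P_tP_s$.

\begin{definition}
A probability measure $\mu$ on $H^1$ is called invariant if $\mu P_t=\mu$ for
every $t\ge0$. Equivalently, $\int P_tf\,d\mu=\int f\,d\mu$ for all
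$f\in C_b(H^1)$ and $t\ge0$.
\end{definition}

\subsection{The main result}

\begin{Theorem}\label{T.main}
If Assumptions~\ref{A} hold, then $P_t$ has an invariant measure.
\end{Theorem}

All that we need to know about the equation is collected in the next lemma.

\begin{Lemma}\label{L.main}
Let Assumptions~\ref{A} hold.\\
i) There are a constant $A$ and a continuous function
$V\colon H^1\to[0,\infty)$ such that
\[
 \E\bigl[\|u^v_t\|_{H^1}^2\bigr]\le A+e^{-\lambda t}V(v),
 \qquad v\in H^1,\ t\ge0 .
\]
ii) If $f\colon\Lloc\to\R$ is bounded and $\rho$-Lipschitz and $t\ge0$, then
the restriction of $P_tf$ to each ball $\cB_K$ is $\rho$-continuous.
\end{Lemma}

We postpone its proof to Section~\ref{sec5} and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{T.main}]
Let $\mu_n=\frac1n\int_0^nP_s(0,\cdot)\,ds$. By Lemma~\ref{L.main}~(i),
\begin{equation}\label{moment}
 \gamma:=\sup_n\int\|v\|_{H^1}^2\,\mu_n(dv)<\infty .
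\end{equation}
For bounded Borel $f$ and $t\ge0$, we also have
\begin{equation}\label{almost}
 \int(P_tf-f)\,d\mu_n\to0\qquad\text{as }n\to\infty,
\end{equation}
because the integral equals
$\frac1n\bigl(\int_n^{n+t}-\int_0^t\bigr)P_sf(0)\,ds$.

Since $\mu_n(\cB_K^c)\le\gamma/K^2$, the sequence is tight on $\Lloc$. After
passing to a subsequence, it converges weakly to a probability measure $\mu$
on $\Lloc$. By lower semicontinuity, $\int\|v\|_{H^1}^2\,d\mu\le\gamma$, so
$\mu$ is a measure on $H^1$.

Fix $t\ge0$, $\epsilon>0$, and a bounded $\rho$-Lipschitz function $f$. Set
$g=P_tf-f$ on $H^1$ and $g=0$ elsewhere. The function
$g+\epsilon\|\cdot\|_{H^1}^2$ is bounded below, and it is lower semicontinuous
on $\Lloc$. Indeed, a convergent sequence along which it is bounded above
lies, together with its limit, in some $\cB_K$, and there $g$ is continuous by
Lemma~\ref{L.main}~(ii). The portmanteau theorem, \eqref{moment}, and
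\eqref{almost} now give
\[
 \int g\,d\mu\le\int\bigl(g+\epsilon\|v\|_{H^1}^2\bigr)d\mu
 \le\liminf_n\int\bigl(g+\epsilon\|v\|_{H^1}^2\bigr)d\mu_n\le\epsilon\gamma .
\]
Letting $\epsilon\to0$ and then replacing $f$ by $-f$, we get
$\int P_tf\,d\mu=\int f\,d\mu$. Bounded Lipschitz functions determine Borel
probability measures on a metric space, and thus $\mu P_t=\mu$.
\end{proof}

\section{A deterministic stability result}\label{sec4}

Define $q$ by
\[
 \frac2q=d\Bigl(\frac12-\frac1p\Bigr)=\frac{d\sigma}{2\sigma+2}.
\]
The condition $(d-2)\sigma<2$, which holds for both signs of $\kappa$, says
precisely that $2<q\le\infty$. We use the Strichartz inequality
\cite[Theorem~2.3.3]{C} in the following form. If $I=[a,b]$ and
$z\in C(I;H^1)$ solves $\partial_tz+i\Delta z=F+G$ in $H^{-1}$, with
$F\in C(I;L^{p'})$ and $G\in C(I;L^2)$, then
\begin{equation}\label{strichartz}
 \|z_b\|_{L^2}+\|z\|_{L^q(I;L^p)}
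 \le C\bigl(\|z_a\|_{L^2}+\|F\|_{L^{q'}(I;L^{p'})}+\|G\|_{L^1(I;L^2)}\bigr),
\end{equation}
where $C$ does not depend on $I$.

\begin{Theorem}\label{T.stability}
Let $u,\tilde u\in C([0,T];H^1)$ take values in $\cB_K$, and suppose that
$w=u-\tilde u$ satisfies
\begin{equation}\label{difference}
 \partial_tw+\lambda w+i\Delta w
 =i\kappa\bigl(|u|^{2\sigma}u-|\tilde u|^{2\sigma}\tilde u\bigr)
\end{equation}
in $H^{-1}$. Then $\rho(u_T,\tilde u_T)\le C_{K,T}\,\rho(u_0,\tilde u_0)$.
\end{Theorem}

\begin{proof}
By \eqref{metric}, we have to show that
\begin{equation}\label{goal}
 \rho(u_T,\tilde u_T)\le C_{K,T}\Bigl(\|w_0\|_{L^2(B_R)}+\frac1R\Bigr),
 \qquad R>0 .
\end{equation}
The left side is at most $\|w_T\|_{L^2}\le2K$, so we may assume that $R\ge1$.
Fix $\chi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$, and let
$\chi_R(x)=\chi(x/R)$. Then $z=e^{\lambda t}\chi_Rw$ solves
$\partial_tz+i\Delta z=F+G$, where
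\[
 F=i\kappa e^{\lambda t}\chi_R
   \bigl(|u|^{2\sigma}u-|\tilde u|^{2\sigma}\tilde u\bigr),\qquad
 G=ie^{\lambda t}\bigl(2\nabla\chi_R\cdot\nabla w+w\Delta\chi_R\bigr).
\]
Pointwise, $|F|\le C(|u|+|\tilde u|)^{2\sigma}|z|$. Using H\"older's
inequality with $1/p'=2\sigma/p+1/p$, the embedding $H^1\subset L^p$, and
$|\nabla\chi_R|+|\Delta\chi_R|\le C/R$, we get
\[
 \|F_t\|_{L^{p'}}\le CK^{2\sigma}\|z_t\|_{L^p},\qquad
 \|G_t\|_{L^2}\le\frac{Ce^{\lambda T}K}{R},\qquad t\in[0,T].
\]
Divide $[0,T]$ into $n$ intervals of equal length. On each such interval
$I=[a,b]$, \eqref{strichartz} and H\"older's inequality in time yield
\[
 \|z_b\|_{L^2}+\|z\|_{L^q(I;L^p)}
 \le C\|z_a\|_{L^2}+CK^{2\sigma}(T/n)^{1-2/q}\|z\|_{L^q(I;L^p)}
     +\frac{C_{K,T}}R .
\]
As $q>2$, we can choose $n=n(K,T)$, independent of $R$, with
$CK^{2\sigma}(T/n)^{1-2/q}\le1$. The norm $\|z\|_{L^q(I;L^p)}$ is finite since
$z\in C(I;H^1)$. It therefore cancels, leaving
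$\|z_b\|_{L^2}\le C\|z_a\|_{L^2}+C_{K,T}/R$. After $n$ steps,
\[
 \|w_T\|_{L^2(B_{R/2})}\le\|z_T\|_{L^2}
 \le C_{K,T}\Bigl(\|z_0\|_{L^2}+\frac1R\Bigr)
 \le C_{K,T}\Bigl(\|w_0\|_{L^2(B_R)}+\frac1R\Bigr).
\]
Adding $2/R$ to both sides gives \eqref{goal}.
\end{proof}

\section{Proofs of the energy bound and of continuity}\label{sec5}

Both parts of Lemma~\ref{L.main} use the same energy inequality.

\begin{Lemma}\label{L.energy}
There are a constant $A$ and a continuous function $V\colon H^1\to[0,\infty)$,
bounded on each $\cB_K$, such that
\begin{equation}\label{energy}
 \E\bigl[e^{\lambda\tau}\|u^v_\tau\|_{H^1}^2\bigr]\le V(v)+Ae^{\lambda T}
\end{equation}
for all $v\in H^1$, $T\ge0$, and stopping times $\tau\le T$.
\end{Lemma}

\begin{proof}
It suffices to find such a function with $V\ge\|\cdot\|_{H^1}^2$ for which the
drift of $V(u_t)$ is at most $-\lambda V(u_t)+\lambda A$. Indeed, in that case
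\[
 e^{\lambda t}\|u_t\|_{H^1}^2\le e^{\lambda t}V(u_t)
 \le V(v)+Ae^{\lambda t}+\tilde N_t,
\]
where $\tilde N$ is a continuous local martingale starting at $0$. We take
expectations at the times $\tau\wedge\tau_k$, where $\{\tau_k\}$ localizes
$\tilde N$, and \eqref{energy} follows by Fatou's lemma.

For $\kappa=1$, let $V(v)=M(v)+2H(v)=\|v\|_{H^1}^2+\frac2p\|v\|_{L^p}^p$. By
the H\"older, Sobolev, and Young inequalities,
\[
 Q(u)\le(2\sigma+1)\|u\|_{L^p}^{p-2}\sum_j\|\phi_j\|_{L^p}^2
 \le\lambda\|u\|_{L^p}^p+C .
\]
Hence, by \eqref{itoM} and \eqref{itoH}, the drift of $V(u)$ is
\[
 -2\lambda\|u\|_{H^1}^2-2\lambda\|u\|_{L^p}^p+\sum_j\|\phi_j\|_{H^1}^2+Q(u)
 \le-\lambda V(u)+C .
\]
This settles the case of the equation \eqref{intro}.

For $\kappa=-1$, we add a power of the mass, as in \cite{BFZ1}. Since
$d\sigma<2$, the Gagliardo--Nirenberg and Young inequalities provide an
integer $m\ge2$ and a constant $C_0$ such that
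\[
 \|v\|_{L^p}^p\le C\|\nabla v\|_{L^2}^{d\sigma}\|v\|_{L^2}^{p-d\sigma}
 \le\frac12Y(v)+C_0,\qquad Y(v):=\|\nabla v\|_{L^2}^2+M(v)^m .
\]
Then $V=4H+2M^m+2C_0+1$ satisfies
$\|\cdot\|_{H^1}^2\le Y+1\le V\le2Y+C$. By \eqref{itoM} and It\^o's formula,
the drift of $M^m$ is at most
$-2m\lambda M^m+CM^{m-1}\le-2\lambda M^m+C$. As $Q\ge0$, the drift of $V(u)$
is at most
\[
 -4\lambda Y(u)+4\lambda\|u\|_{L^p}^p+C\le-2\lambda Y(u)+C
 \le-\lambda V(u)+C .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{L.main}}

{\it Proof of (i):} Take $\tau=T=t$ in \eqref{energy}.

\medskip\noindent
{\it Proof of (ii):} Fix $T,L>0$, and let $v,\tilde v\in\cB_L$. For $K>0$,
the inequality \eqref{energy} with
$\tau=T\wedge\inf\{t:\|u^v_t\|_{H^1}\ge K\}$ gives
\[
 \PP\Bigl(\sup_{t\le T}\|u^v_t\|_{H^1}>K\Bigr)\le\frac{C_{L,T}}{K^2},
\]
and the same holds for $\tilde v$. The solutions $u^v$ and $u^{\tilde v}$ are
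driven by the same additive noise, so their difference satisfies
\eqref{difference} almost surely. Outside the two exceptional events,
Theorem~\ref{T.stability} therefore applies path by path. Normalizing $f$ so
that $\sup|f|$ and its Lipschitz constant are at most $1$, we obtain
\[
 |P_Tf(v)-P_Tf(\tilde v)|
 \le C_{K,T}\,\rho(v,\tilde v)+\frac{4C_{L,T}}{K^2}.
\]
Choosing first $K$ large and then $\rho(v,\tilde v)$ small shows that $P_Tf$
is uniformly $\rho$-continuous on $\cB_L$. \qed

\medskip
The proof of Theorem~\ref{T.main} is now complete.

\section{The set of invariant measures}\label{sec6}

The same argument gives compactness of the set of invariant measures. The
topology is weaker than in \cite[Theorem~6.1]{EKZ}, but it suffices for the
corollary drawn there.

\begin{Theorem}\label{T.compact}
If Assumptions~\ref{A} hold, then the convex set of invariant measures is
compact for the weak convergence of probability measures on $\Lloc$.
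\end{Theorem}

\begin{proof}
If $\mu$ is invariant and $L>0$, then Lemma~\ref{L.main}~(i) gives
\[
 \int\bigl(\|v\|_{H^1}^2\wedge L\bigr)\mu(dv)
 =\int\E\bigl[\|u^v_t\|_{H^1}^2\wedge L\bigr]\mu(dv)
 \le\int\bigl((A+e^{-\lambda t}V(v))\wedge L\bigr)\mu(dv).
\]
Letting $t\to\infty$ and then $L\to\infty$, we find
$\int\|v\|_{H^1}^2\,d\mu\le A$. Thus any sequence of invariant measures
satisfies \eqref{moment} and \eqref{almost}. These are the only properties of
$\mu_n$ used in the proof of Theorem~\ref{T.main}, so a subsequence converges
to an invariant measure. Since the topology is metrizable, compactness
follows.
\end{proof}

\begin{Corollary}
If Assumptions~\ref{A} hold, then $P_t$ has an ergodic invariant measure on
$H^1$.
\end{Corollary}

\begin{proof}
We conclude as in \cite{EKZ}. The set of invariant measures is nonempty,
convex, and compact, so it has an extreme point by the Krein--Milman theorem.
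Extreme invariant measures are ergodic \cite[Proposition~3.2.7]{DZ}.
\end{proof}

\end{document}
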